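\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ct}{\tilde c}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Attainable and ultimate limits on the CP-violating $HZZ$ coupling
with polarized beams at the ILC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the CP-odd $HZZ$ coupling $\ct$ in $e^+e^-\to HZ\to Hf\bar f$ for
arbitrary beam polarization. We construct a weighted CP asymmetry, obtain its
sensitivity in closed form, and bound the sensitivity of every other analysis of
the same events. At 250~GeV, for hadronic $Z$ decays without charge tagging, this
asymmetry with transverse beams outperforms every possible analysis with
longitudinal or unpolarized beams once the product of the polarization degrees
reaches $0.41$. With 5~ab$^{-1}$ and $(90\%,40\%)$ transverse polarization, the
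$2\sigma$ limit from muon pairs is $|\ct|<7.9\times10^{-3}$, compared with earlier
values of $0.09$ and about $0.01$. No analysis of this sample can go below
$7.1\times10^{-3}$. Adding electron pairs and jets gives $1.7\times10^{-3}$.
Longitudinal beams with heavy-quark charge tags give $1.3\times10^{-3}$, or
$5.6\times10^{-4}$ together with a 500~GeV run. All results are analytical and
refer to statistical errors at Born level with an ideal detector.
\end{abstract}

\section{Introduction}

Generating the baryon asymmetry of the universe requires CP violation
\cite{Sakharov}, and the Standard Model (SM) supplies too little of it. An extended
Higgs sector can supply more \cite{Lee}. One of its signatures is a CP-odd coupling
$\ct$ of the 125~GeV Higgs boson to two $Z$ bosons, which an $e^+e^-$ collider can
probe in Higgsstrahlung. We quote all limits at $2\sigma$ or 95\% C.L., in the
normalization of Eq.~\eqref{eq:lag}.

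Transverse beam polarization gives additional CP-odd correlations in this process
\cite{Biswal,Rindani}. Li and Moortgat-Pick \cite{LM1} used a counting asymmetry in
the muon azimuth at the 250~GeV ILC. They found $|\ct|\lesssim0.09$ with
5~ab$^{-1}$ and $(90\%,40\%)$ polarization, and later reached about $0.01$ by
adding a second asymmetry \cite{LM2}. Unpolarized studies of leptonic $Z$ decays
give $0.02$ at the CEPC \cite{Sha} and $0.006$ at the FCC-ee \cite{FCCNN}. Spin
asymmetries with longitudinal beams were studied in \cite{Subba}. The strongest
projections known to us include hadronic decays. They are $1.9\times10^{-3}$ from
a full simulation of the ILC at 250 and 500~GeV \cite{Ogawa}, and
$1.6\times10^{-3}$ from $Z$ spin tomography at the FCC-ee \cite{Alt}, which improves
further when the production angle is resolved. (The conversions of
\cite{FCCNN,Ogawa} are taken from \cite{Alt}.) The closest work in method is
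\cite{HIKK}, where optimal observables \cite{OO} were evaluated numerically with
longitudinal polarization, $b$-quark charge and $\tau$ helicity. For $W$ pairs,
optimal observables with transverse beams were studied in \cite{DNN}.

In this work we bound the information on $\ct$ from both sides, for any beam
polarization and any energy. The lower bound, Eq.~\eqref{eq:FA}, is attained by an
explicit asymmetry. The upper bound, Eqs.~\eqref{eq:upper} and \eqref{eq:F0}, holds
for every analysis of the angular distribution, including likelihood fits, neural
networks and tomography. Together they prove that sufficiently strong transverse
polarization reaches a precision which no analysis with unpolarized or longitudinal
beams can reach in the same final states. We then derive the discovery limits at
the ILC.

\section{Theoretical framework}

\subsection{The CP-odd $HZZ$ coupling}

We use the effective Lagrangian
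\begin{equation}
 \mathcal L=\frac{m_Z^2}{v}HZ_\mu Z^\mu+\frac{\ct}{v}HZ_{\mu\nu}\tilde Z^{\mu\nu},
 \qquad \tilde Z^{\mu\nu}=\tfrac12\epsilon^{\mu\nu\rho\sigma}Z_{\rho\sigma},
 \label{eq:lag}
\end{equation}
with real $\ct$. Up to a sign, $\ct$ is $\tilde c_{AZZ}$ of \cite{LM1},
$\hat\alpha_{Z\tilde Z}$ of \cite{Sha} and $\tilde b_Z/2$ of \cite{Alt}. As in
\cite{LM1}, the other anomalous couplings are set to zero. We work at Born level
with massless fermions and an on-shell final $Z$, and we sum over Higgs decays.

Let $E_Z$ and $p_Z$ be the energy and momentum of the $Z$ in the collision frame.
We define
\begin{equation}
 \gamma=\frac{E_Z}{m_Z},\qquad g=\gamma^2,\qquad f_T=\frac{2}{g+2},\qquad
 \eta=\kappa\ct,\qquad \kappa=\frac{2\sqrt s\,p_Z}{m_Z^2}.
\end{equation}
We show below that $\sigma=\sigma_{\rm SM}(1+f_T\eta^2)$. The mixing angle is
therefore $\tan\xi_{CP}=\sqrt{f_T}\,\eta$, if $\tan^2\xi_{CP}$ denotes the ratio of
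the CP-odd and CP-even cross sections.\footnote{The factor $m_Z^2/v$ is implicit in
\cite{LM1}. With our normalization, the values $\sin2\xi_{CP}=0.39,\,0.62,\,0.79$
tabulated there correspond to $\ct=0.07,\,0.12,\,0.17$. The separate Monte Carlo
scan in \cite{LM1} gives $0.09,\,0.12,\,0.15$.}

\subsection{The scattering amplitude for arbitrary beam polarization}

Let $\bm m$ and $\bm k$ be the unit vectors along the electron beam and the $Z$
momentum. Let $\bm n$ be the direction of the fermion in the $Z$ rest frame,
reached by a pure boost. The $HZZ$ vertex is proportional to
$g^{\mu\nu}+(2\ct/m_Z^2)\epsilon^{\mu\nu\rho\sigma}q_{1\rho}q_{2\sigma}$, where
$q_{1,2}$ are the two $Z$ momenta.

The beam current is purely spatial in the collision frame, and the decay current is
purely spatial in the $Z$ rest frame. We call them $\bm j$ and $\bm d$. The boost
multiplies the component of $\bm d$ along $\bm k$ by $\gamma$. Hence, up to the
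sign convention for $\ct$,
\begin{equation}
 \mathcal M\propto \bm j\cdot(T+\eta J)\,\bm d,\qquad
 T=1+(\gamma-1)\bm k\bm k^{\top},\qquad J\bm d=\bm k\times\bm d .
 \label{eq:amp}
\end{equation}
Averaging over $\bm n$ and $\bm k$ gives
$\sigma/\sigma_{\rm SM}=1+\eta^2\,{\rm tr}J^{\top}J/{\rm tr}\,T^2=1+f_T\eta^2$.
Since $T+\eta J=T(1+\eta J)$, the first-order effect of $\ct$ is to rotate the
decay about $\bm k$ by the angle $\eta$. A similar azimuthal shift is familiar from
weak boson fusion \cite{HKZF}.

Only $e^-_Le^+_R$ and $e^-_Re^+_L$ annihilate. Their currents are the two circular
polarization vectors normal to $\bm m$, multiplied by the couplings $g_L$ and
$g_R$. Let $P^L_\mp$ and $P^T_\mp$ be the longitudinal and transverse polarizations
of $e^\mp$. The density matrix of $\bm j$ then has the diagonal entries
$g_L^2(1-P^L_-)(1+P^L_+)$ and $g_R^2(1+P^L_-)(1-P^L_+)$. Its off-diagonal entry has
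modulus $|g_Lg_R|P^T_-P^T_+$. In a suitable right-handed frame
$(\bm e_1,\bm e_2,\bm m)$ it reads
\begin{equation}
 \overline{\bm j\bm j^\dagger}\propto\rho\left[(1+\tau)\bm e_1\bm e_1^{\top}
 +(1-\tau)\bm e_2\bm e_2^{\top}
 +i\lambda(\bm e_1\bm e_2^{\top}-\bm e_2\bm e_1^{\top})\right].
 \label{eq:beam}
\end{equation}
With $A_e=(g_L^2-g_R^2)/(g_L^2+g_R^2)$, the three parameters are
\begin{equation}
\begin{gathered}
 \rho=1-P^L_-P^L_++A_e(P^L_+-P^L_-),\\
 \rho\lambda=A_e(1-P^L_-P^L_+)+P^L_+-P^L_-,\qquad
 \rho\tau=\sqrt{1-A_e^2}\;P^T_-P^T_+ .
\end{gathered}
\label{eq:pol}
\end{equation}
Thus $\rho$ rescales the rate, while $\lambda$ and $\tau$ are the circular and
linear polarizations of the virtual $Z$. The axis $\bm e_1$ lies along the spins if
they are transverse and parallel, and is normal to them if they are antiparallel.

The decay tensor is
\begin{equation}
 \overline{d_id_k^*}\propto\delta_{ik}-n_in_k-ia\,\epsilon_{ikl}n_l .
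 \label{eq:decay}
\end{equation}
For charged leptons $a=A_e$. For jets without a charge tag the sign of $\bm n$ is
chosen at random, and $a=0$. For a class of tagged jets, $a$ is the mean of
$\pm A_q$, with the plus sign when the quark direction is assigned correctly. We
assume that the tag does not depend on the angles.

Contracting Eqs.~\eqref{eq:beam} and \eqref{eq:decay} gives the angular
distribution $W+\eta W'+\eta^2W_2$. Its SM part is
\begin{equation}
 W=U+\tau V+xC,\qquad x=\lambda a,
 \label{eq:W}
\end{equation}
where, with $Q(\bm e)=|T\bm e|^2-(\bm n\cdot T\bm e)^2$,
\begin{equation}
 U=Q(\bm e_1)+Q(\bm e_2),\qquad V=Q(\bm e_1)-Q(\bm e_2),\qquad
 C=2\,\bm n\cdot(T\bm e_1\times T\bm e_2).
\end{equation}
By the rotation property, the prime is the derivative with respect to the azimuth
$\phi$ of $\bm n$ about $\bm k$. In particular $\bm n'=\bm k\times\bm n$.

We write $\av{\cdot}$ for the uniform average over $\bm k$ and $\bm n$. It is an
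average over four independent uniform variables: $c_1=\bm m\cdot\bm k$,
$c_2=\bm n\cdot\bm k$, the azimuth $\phi$ measured from $\bm m$, and the angle
$\psi$ between $\bm e_1$ and the production plane. With $s_i=(1-c_i^2)^{1/2}$, put
\begin{equation}
 p=c_1c_2,\quad y=s_1s_2\cos\phi,\quad z=s_1s_2\sin\phi,\quad
 u=\gamma p+y,\quad w=p+\gamma y .
\end{equation}
From $U={\rm tr}\,T^2-|T\bm n|^2-Q(\bm m)$ and
$T\bm e_1\times T\bm e_2=\gamma T^{-1}\bm m$ we find
\begin{equation}
 U=1+w^2+(g-1)z^2,\qquad C=2w,\qquad U'=-2zu,\qquad C'=-2\gamma z,
 \label{eq:UC}
\end{equation}
and $\av W=\av U=4(g+2)/9$. We will use three symmetries of the average:
\begin{enumerate}
\item[(i)] $\psi\to\psi+\pi/2$ reverses $V,V'$ and preserves $U,U',C,C'$.
\item[(ii)] $\bm n\to-\bm n$ reverses $C,C'$ and preserves $U,U',V,V'$.
\item[(iii)] $\bm k\to-\bm k$ reverses $U',V',C'$ and preserves $W$ and $W_2$.
This is the action of CP on the final state.
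\end{enumerate}

\subsection{The weighted asymmetry}

We give each event the CP-odd weight
\begin{equation}
 \mathcal O=\alpha_UU'+\alpha_V\,\tau V'+\alpha_C\,xC',
 \label{eq:O}
\end{equation}
with constants $\alpha_X$ to be fixed below. Here $U'$ and $C'$ are given in
Eq.~\eqref{eq:UC}, and
\begin{equation}
 V'=-2(\bm k\times\bm n)\cdot
 \left[(\bm n\cdot T\bm e_1)\,\bm e_1-(\bm n\cdot T\bm e_2)\,\bm e_2\right].
\end{equation}
By (ii), the first two terms of $\mathcal O$ need only the decay axis. They can
therefore be measured in hadronic decays without any charge tag.

Let $N=L\sigma_{\rm SM}\rho B$ be the expected SM yield, for luminosity $L$,
unpolarized cross section $\sigma_{\rm SM}$ and branching fraction $B$. The
asymmetry is $\mathcal A_{CP}=N^{-1}\sum_{\rm events}\mathcal O$. Its mean and its
SM variance are
\begin{equation}
 E[\mathcal A_{CP}]=\eta\,\frac{\av{\mathcal OW'}}{\av U},\qquad
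 (\Delta\mathcal A_{CP})^2=\frac{\av{W\mathcal O^2}}{N\av U}.
\end{equation}
By (iii), the first relation is exact in $\eta$. The resulting error is
\begin{equation}
 \Delta\eta=\frac1{\sqrt{NF_{\mathcal A}}},\qquad
 F_{\mathcal A}=\frac{\av{\mathcal OW'}^2}{\av U\av{W\mathcal O^2}} .
\end{equation}

For any other statistic $X$ of the sample, we define the error in the same way, as
$\Delta X/|\partial_\eta E[X]|$ at $\eta=0$. The Cram\'er--Rao inequality states
that
\begin{equation}
 \Delta\eta\ge\frac1{\sqrt{NF}},\qquad
 F(\tau,x)=\frac{\av{W'^2/W}}{\av U},
 \label{eq:CR}
\end{equation}
where $F$ is the Fisher information per event. Cuts, smearing and
$\ct$-independent backgrounds cannot increase the total information $NF$.

\section{Analytical results}

\subsection{The sensitivity of the asymmetry}

For $X=U,V,C$ let $S_X=\av{X'^2}$, $M_X=\av{UX'^2}$ and $K_X=\av{XX'U'}$.
Symmetries (i) and (ii) remove all other averages, so that
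\begin{align}
 \av{\mathcal OW'}&=\alpha_US_U+\tau^2\alpha_VS_V+x^2\alpha_CS_C,\\
 \av{W\mathcal O^2}&=\alpha_U^2M_U+\tau^2(\alpha_V^2M_V+2\alpha_U\alpha_VK_V)
 +x^2(\alpha_C^2M_C+2\alpha_U\alpha_CK_C).
\end{align}
The averages we need factorize into elementary $\phi$ averages and the integrals
\begin{equation}
 \av{c_i^{2r}s_i^{2l}}=\frac{2^l\,l!}{(2r+1)(2r+3)\cdots(2r+2l+1)} .
\end{equation}
Writing $D=U-1\ge0$, we obtain
\begin{equation}
\begin{gathered}
 \av{z^2}=\frac29,\qquad \av{z^2U}=\frac{32g+28}{225},\qquad
 \av{z^2uw}=\frac{2\gamma}{45},\qquad \av{z^2u^2}=\frac{2g+8}{225},\\
 \av{z^2u^2D}=\frac{32g^2+314g-136}{11025},\qquad
 \av{z^2u^2D^2}=\frac{128g^3+2208g^2-1902g+616}{99225}.
\end{gathered}
\label{eq:mom}
\end{equation}
These fix the averages for $X=U,C$.

To treat $V$, take $a=1$. The tensor \eqref{eq:decay} then equals
$2\bm d\bm d^\dagger$, where $|\bm d|=1$ and $\bm d\cdot\bm d=0$. The two-component
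vector $\chi_i=\sqrt2\,\bm e_i\cdot T\bm d$ has the Stokes parameters
$U,V,\hat V,C$, where $\hat V$ is $V$ with $\psi$ shifted by $\pi/4$. The
identities $\det(\chi\chi^\dagger)=0$ and
$\det[(\chi\chi^\dagger)']=-|\chi_1\chi_2'-\chi_2\chi_1'|^2$ give
\begin{equation}
 V^2+\hat V^2+C^2=U^2,\qquad V'^2+\hat V'^2+C'^2=U'^2+Y,
 \label{eq:stokes}
\end{equation}
with $Y=16\,|\bm m\cdot(T\bm d\times J\bm d)|^2$. Since
$T\bm d\times J\bm d=-(\bm k\cdot\bm d)\,\gamma T^{-1}\bm d$, this is
\begin{equation}
 Y=4s_2^2\left[1+(g-1)s_1^2-w^2\right].
\end{equation}
The moments
\begin{equation}
\begin{gathered}
 \av{s_2^2w^2}=\frac{8g+2}{45},\qquad \av{s_2^2D}=\frac{16g-6}{45},\\
 \av{s_1^2s_2^2D}=\frac{64g-28}{225},\qquad
 \av{s_2^2w^2D}=\frac{192g^2+8g+10}{1575}
\end{gathered}
\end{equation}
yield $\av Y=16(3g+2)/45$ and $\av{UY}=32(32g^2+41g+32)/1575$.

The functions $V$ and $\hat V$ have the same averages. Hence
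Eq.~\eqref{eq:stokes} implies $2S_V=S_U-S_C+\av Y$, $2M_V=M_U-M_C+\av{UY}$ and
$2K_V=M_U-K_C$. Altogether,
\begin{equation}
\begin{aligned}
 S_U&=\frac{8(g+4)}{225}, & M_U&=\frac{16(8g^2+103g+64)}{11025}, &&\\
 S_V&=3S_U, & M_V&=\frac{16(32g^2+167g+256)}{11025}, &
 K_V&=\frac{16(4g^2-71g+32)}{11025},\\
 S_C&=\frac{8g}{9}, & M_C&=\frac{16g(8g+7)}{225}, & K_C&=\frac{16g}{45}.
\end{aligned}
\label{eq:SMK}
\end{equation}

The best constants maximize $2\av{\mathcal OW'}-\av{W\mathcal O^2}$. They are
$\alpha_U=S/M$ and $\alpha_X=(S_X-\alpha_UK_X)/M_X$ for $X=V,C$, where
\begin{equation}
 S=S_U-\tau^2\frac{K_VS_V}{M_V}-x^2\frac{K_CS_C}{M_C},\qquad
 M=M_U-\tau^2\frac{K_V^2}{M_V}-x^2\frac{K_C^2}{M_C}.
\end{equation}
With this choice the asymmetry attains
\begin{equation}
 \boxed{\;F_{\mathcal A}(\tau,x)=\frac{9}{4(g+2)}
 \left[\tau^2\frac{S_V^2}{M_V}+x^2\frac{S_C^2}{M_C}+\frac{S^2}{M}\right]\;}
 \label{eq:FA}
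\end{equation}
at every energy and for every orientation of the beam spins. Since $\alpha_C=0$ is
an allowed choice, $F_{\mathcal A}(\tau,x)\ge F_{\mathcal A}(\tau,0)$.

\subsection{An upper bound for every analysis}

Write $W=U(1+h)$ with $h=\tau h_V+xh_C$, $h_V=V/U$ and $h_C=C/U$. Then
\begin{equation}
 \frac{W'^2}{W}=\frac{U'^2}{U}(1+h)+2U'h'+\frac{Uh'^2}{1+h}.
\end{equation}
The product of (i) and (ii) reverses $h$ and $h'$. Averaging therefore gives the
exact formula
\begin{equation}
 F(\tau,x)=F_0+\frac1{\av U}\left\langle\frac{Uh'^2}{1-h^2}\right\rangle,
 \qquad F_0=F(0,0).
 \label{eq:split}
\end{equation}
We first treat the two extreme cases and then interpolate between them.

For $(\tau,x)=(1,0)$ we have $W=2Q(\bm e_1)$. Let $\bm t$ be the unit vector along
$T\bm e_1$, and let $\bm b=\bm e_1\times\bm k$, which is normal to $\bm t$. Then
\begin{equation}
 \frac{W'^2}{W}=\frac{8(\bm n\cdot\bm t)^2(\bm n\cdot\bm b)^2}{1-(\bm n\cdot\bm t)^2}.
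\end{equation}
Its average over $\bm n$ is $4|\bm b|^2/3$, and $\av{|\bm b|^2}=2/3$. Hence
\begin{equation}
 F(1,0)=f_T .
 \label{eq:lin}
\end{equation}

For $(\tau,x)=(0,1)$ we have $W=|\zeta|^2$ with $\zeta=1+w+i\sqrt{g-1}\,z$. Then
\begin{equation}
 \frac{W'^2}{W}=4|\zeta'|^2-\frac{4({\rm Im}\,\zeta^*\zeta')^2}{W}.
\end{equation}
We have $\av{|\zeta'|^2}=2(2g-1)/9$ and
$\av{{\rm Im}\,\zeta^*\zeta'}=4\sqrt{g(g-1)}/9$. The Cauchy--Schwarz inequality for
the last term gives
\begin{equation}
 F(0,1)\le\frac{2(2g-1)}{g+2}-\frac{4g(g-1)}{(g+2)^2}
 =\frac{2(5g-2)}{(g+2)^2}\equiv f_C .
 \label{eq:circ}
\end{equation}

Now let $\tau^2+x^2<1$. By Eq.~\eqref{eq:stokes}, $h_V^2+h_C^2\le1$. The
Cauchy--Schwarz inequality then gives
\begin{equation}
 h^2\le h_V^2+\frac{x^2h_C^2}{1-\tau^2}\le h_V^2+\frac{x^2(1-h_V^2)}{1-\tau^2}.
\end{equation}
The same holds with $(\tau,h_V)$ and $(x,h_C)$ exchanged, so
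\begin{equation}
 1-h^2\ge G\equiv(1-\tau^2-x^2)\,
 \max\left\{\frac{1-h_V^2}{1-\tau^2},\frac{1-h_C^2}{1-x^2}\right\}.
\end{equation}
We replace $1-h^2$ by $G$ in Eq.~\eqref{eq:split}. As $G$ is even under (ii), the
cross term $h_V'h_C'$ averages to zero. In the $h_V'^2$ term we bound the maximum
below by its first entry, and in the $h_C'^2$ term by its second. By
Eq.~\eqref{eq:split}, the two remaining averages are $F(1,0)-F_0$ and $F(0,1)-F_0$.
This proves
\begin{equation}
 \boxed{\;F(\tau,x)\le F_0+
 \frac{\tau^2(1-\tau^2)(f_T-F_0)+x^2(1-x^2)(f_C-F_0)}{1-\tau^2-x^2}\;}
 \label{eq:upper}
\end{equation}

It remains to bound $F_0$. Let $E_*$ be the average with the normalized weight
$z^2u^2$, and let $\mu_r=E_*[D^r]$, which follows from Eq.~\eqref{eq:mom}. Then
$F_0=(S_U/\av U)\,(1-E_*[D/(1+D)])$. The Cauchy--Schwarz inequality gives
$\mu_1^2\le E_*[D/(1+D)]\,(\mu_1+\mu_2)$, and so
\begin{equation}
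 F_0\le\frac{2(g+4)}{25(g+2)}\left(1-\frac{\mu_1^2}{\mu_1+\mu_2}\right).
 \label{eq:F0}
\end{equation}
In all cases used below, the right side of Eq.~\eqref{eq:upper} increases with
$F_0$, so this bound may be inserted there.

Equation \eqref{eq:lin} can be compared with the quantum limit \cite{BC}, which was
applied to colliders in \cite{Ai,Alt}. In any measurement of the $Z$ momentum and
spin, the rate $r$ of an outcome is a sum of terms
$|\mathcal M_0+\eta\mathcal M_1|^2$. Hence
$(\partial_\eta r)^2/r\le4\sum|\mathcal M_1|^2$, and the information per event is
at most $4f_T$. For $\tau=1$, the unsigned decay axis alone thus gives a quarter of
this bound at every energy. By Eq.~\eqref{eq:upper}, no other beam state gives as
much per untagged event.

\subsection{Transverse versus longitudinal polarization}

We take $m_Z=91.19$~GeV, $m_H=125$~GeV and $A_e=0.15$. At $\sqrt s=250$~GeV this
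gives $g=1.4652$, $f_T=0.5772$, $f_C=0.8871$, $\mu_1=0.7333$ and $\mu_2=0.6166$.
Equations \eqref{eq:FA} and \eqref{eq:F0} become
\begin{gather}
 F_{\mathcal A}=0.2670\,\tau^2+0.5646\,x^2
 +0.07279\,\frac{(1+0.3343\,\tau^2-1.790\,x^2)^2}{1-0.0305\,\tau^2-0.4131\,x^2},
 \label{eq:F250}\\
 0.0727<F_0<0.0760 .
\end{gather}
Let $P_\mp$ be the available polarization degrees, and put $q=P_-P_+$. At equal
luminosity the figure of merit is $\rho F$.

With transverse beams, $\rho=1$ and $\tau^2=0.9775\,q^2$. Equation
\eqref{eq:F250} then gives, for any decay channel,
\begin{equation}
 \rho F_{\mathcal A}\ge0.0727+0.308\,q^2 .
 \label{eq:T}
\end{equation}
With longitudinal beams and untagged jets, $\tau=x=0$, so that $F=F_0$. Moreover
$\rho\le1+q+A_e(P_-+P_+)\le(1+A_e)(1+q)$. Information is additive over runs. Every
analysis, for every division of the luminosity among longitudinal or unpolarized
settings, therefore has the luminosity-weighted mean
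\begin{equation}
 \rho F\le0.0874\,(1+q).
 \label{eq:L}
\end{equation}
At $q=0.41$ the right sides of Eqs.~\eqref{eq:T} and \eqref{eq:L} are $0.1245$ and
$0.1232$, and their difference grows with $q$. We have thus shown:
\begin{quote}\itshape
At 250~GeV and for $P_-P_+\ge0.41$, the asymmetry \eqref{eq:O} with transverse
beams determines $\ct$ from untagged hadronic decays more precisely than any
analysis of these decays with longitudinal or unpolarized beams.
\end{quote}

Two variants follow in the same way. If each longitudinal setting and its reverse
receive equal luminosity, the mean of $\rho$ is at most $1+q$, and $q\ge0.29$
suffices. This includes the $(90\%,40\%)$ beams of \cite{LM1}. For electron and
muon pairs, Eq.~\eqref{eq:upper} gives $F\le0.0943$ with longitudinal beams, and
transverse beams beat every longitudinal plan for $q\ge0.57$.

Table~\ref{tab:info} shows the size of the gain. Some threshold in $q$ is
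necessary. For $(80\%,30\%)$ transverse beams, Eq.~\eqref{eq:upper} gives
$F<1.392\,F_0$, while the best longitudinal setting has $\rho F=1.405\,F_0$. For
$(90\%,40\%)$, our bounds do not decide between transverse beams and the best single
longitudinal setting.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
 & transverse & \multicolumn{3}{c}{upper bound for any analysis}\\
$(P_-,P_+)$ & (attained) & unpolarized & longitudinal, equal shares
 & longitudinal, any plan\\
\hline
(80\%, 30\%) & 0.0907 & 0.0760 & 0.0943 & 0.1068\\
(90\%, 40\%) & 0.1132 & 0.0760 & 0.1034 & 0.1182\\
(80\%, 60\%) & 0.1448 & 0.0760 & 0.1125 & 0.1285\\
(90\%, 90\%) & 0.2807 & 0.0760 & 0.1376 & 0.1581\\
\hline
\end{tabular}
\caption{The information $\rho F$ from untagged hadronic decays at 250~GeV. The
third row corresponds to an upgraded positron source \cite{Power}. The last row is
a hypothetical value, motivated by designs in which both beams are polarized in the
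damping rings \cite{LCV}.}
\label{tab:info}
\end{table}

\section{The discovery limits at the ILC}

Following \cite{LM1}, the discovery limit is the coupling at which the mean
asymmetry equals twice its SM fluctuation. Independent samples $i$ combine to give
\begin{equation}
 |\ct|_{\rm lim}=2\Big[\sum_i\kappa_i^2N_iF_{\mathcal A,i}\Big]^{-1/2}.
 \label{eq:lim}
\end{equation}
Replacing $F_{\mathcal A}$ by the bound \eqref{eq:upper} gives a floor for all
analyses of the same samples.

As a check, consider the $1.48\times10^4$ selected muon events of \cite{Sha} at
240~GeV, where $\kappa=2.978$ and $F_{\mathcal A}=0.078$. Our formula gives the
$1\sigma$ error $0.0099$. The full simulation of \cite{Sha}, with cuts and
background, finds the interval $[-0.0106,\,0.0100]$.

We take 5~ab$^{-1}$ at 250~GeV, where $\kappa=3.740$ and the Born cross section in
the $G_F$ scheme is 238.6~fb. The branching fractions are $0.0337$ for each of
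$e^+e^-$ and $\mu^+\mu^-$, and $0.699$ for hadrons. We neglect $ZZ$ fusion. We also
consider a run of 4~ab$^{-1}$ at 500~GeV \cite{H20}, where $g=7.083$,
$\kappa=27.05$, $\sigma_{\rm SM}=56.8$~fb and
\begin{equation}
 F_{\mathcal A}=0.0784\,\tau^2+0.3062\,x^2
 +0.02218\,\frac{(1+0.2663\,\tau^2-1.255\,x^2)^2}{1-0.0201\,\tau^2-0.1141\,x^2}.
\end{equation}

The use of quark charge tags goes back to \cite{HIKK}. We evaluate it with the
single-jet performance reported in \cite{JOI}: flavour efficiencies
$\varepsilon=0.92,\,0.79$ and charge flip rates $\omega=0.19,\,0.07$ for $b$ and
$c$. We require two jets of the same flavour and opposite charge, treat the two
tags as independent, and neglect double flavour mistags. The accepted fraction of
each flavour and its analysing power are then
\begin{equation}
 \varepsilon^2\left[(1-\omega)^2+\omega^2\right],\qquad
 a=A_q\,\frac{1-2\omega}{(1-\omega)^2+\omega^2}.
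\end{equation}
With $R_{b,c}=0.216,\,0.172$ and $A_{b,c}=0.935,\,0.668$, we find $a=0.837$ for
12.7\% of the hadronic decays and $a=0.660$ for 9.3\%. The rest are treated as
untagged.

\begin{table}[ht]
\centering
\begin{tabular}{llcccc}
\hline
 & & \multicolumn{3}{c}{250~GeV, 5~ab$^{-1}$} & plus 500~GeV,\\
beams & $(P_-,P_+)$ & $\mu\mu$ & $ee,\mu\mu$, jets & with tags & with tags\\
\hline
unpolarized & & 9.9 (9.6) & 2.07 (2.02) & 2.06 & 1.02\\
\hline
transverse & $(80\%,30\%)$ & 8.8 (8.2) & 1.86 (1.73) & 1.85 & 0.92\\
 & $(90\%,40\%)$ & 7.9 (7.1) & 1.66 (1.49) & 1.66 & 0.83\\
 & $(80\%,60\%)$ & 7.0 (6.1) & 1.47 (1.28) & 1.46 & 0.74\\
 & $(90\%,90\%)$ & 5.0 (4.2) & 1.06 (0.88) & 1.05 & 0.53\\
\hline
longitudinal & $(-80\%,+30\%)$ & 8.0 (7.4) & 1.74 (1.69) & 1.39 & 0.61\\
 & $(-90\%,+40\%)$ & 7.6 (7.0) & 1.66 (1.61) & 1.28 & 0.56\\
 & $(-80\%,+60\%)$ & 7.3 (6.7) & 1.59 (1.54) & 1.24 & 0.54\\
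 & $(-90\%,+90\%)$ & 6.5 (6.0) & 1.43 (1.39) & 1.09 & 0.47\\
\hline
\end{tabular}
\caption{The $2\sigma$ limits on $|\ct|$ from Eq.~\eqref{eq:lim}, in units of
$10^{-3}$, for an ideal detector. The numbers in parentheses are floors for any
analysis of the same sample.}
\label{tab:sum}
\end{table}

Table~\ref{tab:sum} collects the results. In the setting of \cite{LM1}, with muon
pairs and $(90\%,40\%)$ transverse beams, the limit is $7.9\times10^{-3}$. This is
eleven times smaller than in \cite{LM1}, is below the value of about $0.01$ in
\cite{LM2}, and lies within 12\% of the floor.

If the total cross section is held fixed instead, $\eta$ in the mean asymmetry is
replaced by $\eta\cos^2\xi_{CP}=\sin2\xi_{CP}/(2\sqrt{f_T})$. At 250~GeV the limit
on $|\sin2\xi_{CP}|$ is therefore $5.68\,|\ct|_{\rm lim}$. For the same beams this
is $0.045$ from muons, against $0.39$ in \cite{LM1} and about $0.06$ in \cite{LM2}.
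With electrons and jets added it is $0.0094$.

Our upper bound also limits possible refinements of the FCC-ee projection
\cite{Alt}. Take unpolarized beams and all visible $Z$ decays ($B=0.80$), without
quark charge or $\tau$ spin information. At 240 and 365~GeV we use $L=10.8$ and
3.1~ab$^{-1}$, $\sigma_{\rm SM}=239$ and 117~fb, and $\kappa=2.98$ and $12.85$.
Equations \eqref{eq:upper} and \eqref{eq:F0} give $F<0.082$ and $F<0.046$. No
analysis of this sample can then reach below $1.0\times10^{-3}$. The ILC limit
$5.6\times10^{-4}$ passes this floor by a factor of $1.8$. The first row of
Table~\ref{tab:sum} shows that an unpolarized ILC would only match it.

Table~\ref{tab:sum} omits initial-state radiation, QCD corrections, detector
effects and backgrounds. Its entries are therefore more idealized than those of a
full simulation such as \cite{Ogawa}. The comparisons made under identical
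assumptions are those with our own floors and those in Table~\ref{tab:info}.

Two simple effects can be included directly. A flat efficiency $\epsilon$ and a
purity $\pi_s$, with a background shaped like the SM signal, multiply the limits by
$(\epsilon\pi_s)^{-1/2}$. The limit $5.6\times10^{-4}$ then stays below
$1.6\times10^{-3}$ for $\epsilon\pi_s\ge0.13$. An isotropic background with $\beta$
events per signal event is described by $M_X\to M_X+\beta\av US_X$ in
Eq.~\eqref{eq:FA}. For large $\beta$, the gain in information from transverse over
unpolarized beams tends to $1+3\tau^2$ for untagged jets.

\section{Conclusion}

We have constructed a weighted CP asymmetry for $e^+e^-\to HZ$ with arbitrarily
polarized beams, computed its sensitivity in closed form, and bounded the
sensitivity of all other analyses of the same angular distribution. Transverse
polarization increases the information carried by the unsigned $Z$ decay axis,
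whereas longitudinal polarization changes only the rate of such events. For
untagged jets at 250~GeV, our asymmetry exceeds the information available to any
unpolarized analysis by a factor of at least $1.48$ with $(90\%,40\%)$ beams and
$1.9$ with $(80\%,60\%)$ beams. It beats every longitudinal analysis of these
decays once $P_-P_+\ge0.41$.

With 5~ab$^{-1}$ and $(90\%,40\%)$ transverse polarization, the Born-level
statistical limits are $|\ct|<7.9\times10^{-3}$ from muons and
$|\ct|<1.7\times10^{-3}$ from electrons, muons and jets. Both lie within 12\% of
the best possible values. When heavy-quark charges are tagged, longitudinal beams
give the stronger limits at ILC polarization degrees, namely $1.3\times10^{-3}$ at
250~GeV and $5.6\times10^{-4}$ with the 500~GeV run. A detector simulation is needed
to determine how much of this precision an experiment retains.

\end{document}
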